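\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\bB{\mathsf{B}}
\newcommand\vV{\mathsf{V}}
\newcommand\Go{\mathsf{G}_0}
\newcommand\Ht{\mathsf{H}^2}
\newcommand\SL{\mathsf{SL}(2,\R)}
\newcommand\PSL{\mathsf{PSL}(2,\R)}
\newcommand\uu{\mathsf{u}}
\newcommand\vv{\mathsf{v}}
\newcommand\ww{\mathsf{w}}
\newcommand\bb{\mathsf{b}}
\newcommand\xo{\mathsf{x}^0}
\newcommand\US{U\Sigma}
\newcommand\gc{\mathcal{C}(\Sigma)}
\newcommand\h{H^1(\Gamma_0,\vV)}

\begin{document}

\title[Proper affine actions and boxes]
{Proper affine actions and boxes along geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

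\begin{abstract}
Let $\Gamma_0\subset\PSL$ be a Schottky group, acting on an
irreducible representation $\vV$ of $\PSL$. Goldman, Labourie and
Margulis proved that an affine deformation of $\Gamma_0$ is proper
exactly when its diffused Margulis invariant vanishes on no geodesic
current. We give a short elementary proof, valid in every dimension.
To each unit tangent vector of the hyperbolic plane we attach a box in
$\vV$. Two boxes along one recurrent geodesic have parallel sides, and
only the neutral coordinate can separate them.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A nonabelian free group cannot act properly on $\R^n$ by Euclidean
isometries. Answering a question of Milnor~\cite{Milnor},
Margulis~\cite{Margulis1,Margulis2} discovered that it can act
properly on $\R^3$ by affine maps. By Fried-Goldman~\cite{FG}, the
linear part of such an action is, up to finite index, a Fuchsian
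group. One is thus led to fix a Fuchsian group and ask which
translational parts make it act properly.
Goldman-Labourie-Margulis~\cite{GLM} answered this for Schottky
groups. The purpose of this note is to prove their theorem more
simply.

Throughout, $\Gamma_0\subset\PSL$ is a finitely generated nonabelian
discrete group whose nontrivial elements are all hyperbolic, and
$\Sigma=\Gamma_0\backslash\Ht$. Let $\vV$ be the irreducible
representation of $\PSL$ of dimension $2r+1$, where $r\ge1$. A cocycle
$\uu\in Z^1(\Gamma_0,\vV)$ defines an {\em affine deformation\/}
$\Gamma_\uu=\rho(\Gamma_0)$, acting on $\vV$ by
\begin{equation*}
\rho(\gamma)p=\gamma p+\uu(\gamma).
\end{equation*}
Let $\gc$ be the space of {\em geodesic currents,\/} meaning Borel
probability measures on the unit tangent bundle $\US$ which are
invariant under the geodesic flow. Each $\gamma\neq1$ in $\Gamma_0$
has a translation length $\ell(\gamma)$, a current $\mu_\gamma$
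carried by its closed geodesic, and a {\em Margulis invariant\/}
$\alpha_\uu(\gamma)\in\R$, recalled in \S\ref{sec:affine}.

\begin{thm*}[Goldman-Labourie-Margulis]
There is a continuous map
\begin{equation*}
\gc\times\h\xrightarrow{\ \Psi\ }\R,
\end{equation*}
affine in the first variable and linear in the second, such that
$\Psi(\mu_\gamma,[\uu])=\alpha_\uu(\gamma)/\ell(\gamma)$ for all
$\gamma\ne1$. For each cocycle $\uu$ the following are equivalent:
\begin{enumerate}
\item $\Gamma_\uu$ acts properly on $\vV$;
\item $\Psi(\mu,[\uu])\neq0$ for all $\mu\in\gc$;
\item there is $c>0$ with $|\alpha_\uu(\gamma)|\ge c\,\ell(\gamma)$
for all $\gamma\neq1$.
\end{enumerate}
\end{thm*}

The criterion as stated in \cite{GLM} is the equivalence of (1) and
(2). Condition (3) is a well-known variant (compare \cite{DGK}), which
our proof passes through.

Since $\gc$ is convex, (2) forces $\Psi(\cdot,[\uu])$ to have constant
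sign. Since $\gc$ is compact, its positivity is an open condition on
$[\uu]$. Linearity in $[\uu]$ then gives the other theorem of
\cite{GLM}, together with Margulis's Opposite Sign Lemma:

\begin{corollary*}
The classes of proper affine deformations form, up to sign, an open
convex cone. Precisely, they form the set $\mathcal P\cup-\mathcal P$,
where $\mathcal P$ is the (possibly empty) open convex cone
\begin{equation*}
\{[\uu]\in\h\mid \Psi(\mu,[\uu])>0\text{ for all }\mu\in\gc\}.
\end{equation*}
In particular the Margulis invariants of a proper deformation all have
the same sign.
\end{corollary*}

(Nothing is lost by omitting the even-dimensional irreducible
representations of $\SL$. There a hyperbolic element does not have $1$
as an eigenvalue, so it has a fixed point in every affine
deformation.)

The proof in \cite{GLM} first converts properness of $\Gamma_\uu$ into
properness of a flow on a flat affine bundle over $\US$, using a lemma
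on commuting proper actions and the Cartan decomposition. One
direction then builds an invariant measure from long orbit segments.
The other rests on a {\em neutralized section,\/} found by solving a
differential equation along the flow in a Banach space of sections.
Ghosh-Treib~\cite{GT} extended the bundle method to Anosov linear
parts. When $\dim\vV=3$, Danciger-Gu\'eritaud-Kassel~\cite{DGK} gave
an independent proof, which needs an extension theory for contracting
vector fields and the existence of maximally stretched laminations.
See \cite{DDGS,Ghosh} for surveys.

We use none of these tools, and test properness directly on compact
subsets of $\vV$. The new ingredient is Lemma~\ref{lem:box}. It
exploits the same hyperbolicity as the neutralized section, but it
applies to an arbitrary section and a finite orbit segment, and its
proof is the integration of $e^{jt}$. When $\Psi$ has a zero, it
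exhibits a compact set meeting infinitely many of its translates.

The following ideas are borrowed. The definition of $\Psi$ and its
values on periodic orbits come from Labourie~\cite{Labourie} and
\cite{GLM}. The use of connectedness to find orbit segments with
vanishing integral is from \cite[\S8.2]{GLM}. In
\S\ref{sec:nonproper} we multiply by a fixed element to separate fixed
points, an elementary case of a device of
Abels-Margulis-Soifer~\cite{AMS}. Properness has been deduced from
Margulis invariants in this spirit, in higher rank, by Kassel-Smilga
and by Ghosh; we rely for this attribution on
\cite[Proposition~6.6]{BCS} and \cite{Ghosh}. No result of these
papers is assumed below.

In \S\ref{sec:hyp} and \S\ref{sec:affine} we set up the geodesic flow
and the Margulis invariant, and in \S\ref{sec:psi} we construct
$\Psi$. The implications $(2)\Rightarrow(3)\Rightarrow(1)$ occupy
\S\ref{sec:nonproper}, and $(1)\Rightarrow(2)$ occupies
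\S\ref{sec:proper}.

\section*{Notation and terminology}

Write $\Go=\PSL$ and $a(t)=\operatorname{diag}(e^{t/2},e^{-t/2})$.
Juxtaposition $g\vv$ denotes the linear action on $\vV$; the affine
action is always written with $\rho$. The deformation $\Gamma_\uu$ is
{\em proper\/} if, for each compact $K\subset\vV$, only finitely many
$\gamma\in\Gamma_0$ satisfy $\rho(\gamma)K\cap K\ne\emptyset$.
Spaces of measures carry the weak-$\star$ topology.

\section{Hyperbolic geometry}\label{sec:hyp}

We use three textbook properties of $\Gamma_0$ (see
Beardon~\cite{Beardon}): it fixes no point of
$\partial\Ht=\R\mathsf{P}^1$, its limit set $\Lambda$ is infinite, and
the {\em convex core\/} of $\Sigma$, the quotient of the convex hull
of $\Lambda$, is compact.

Identify $\Go$ with the unit tangent bundle of the upper half-plane by
means of the upward unit vector at $i$. Then
$\US=\Gamma_0\backslash\Go$, the geodesic flow is
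$\varphi_t(\Gamma_0g)=\Gamma_0\,g\,a(t)$, and the geodesic tangent to
$g$ runs from $g(0)$ to $g(\infty)$. Put
\begin{equation*}
\Omega:=\{\Gamma_0g\in\US\mid g(0),\,g(\infty)\in\Lambda\}.
\end{equation*}
This set is closed, flow-invariant and lies over the convex core, so
it is compact. The next lemma is classical.

\begin{lemma}\label{lem:omega}
The set $\Omega$ supports every geodesic current, and is connected.
\end{lemma}

\begin{proof}
By Poincar\'e recurrence, almost every orbit returns to some compact
set at arbitrarily large positive and negative times. At those times a
lift of it is at bounded distance from $\Gamma_0\cdot i$, so both
endpoints of the lift lie in $\Lambda$.

Two geodesics with the same forward endpoint, or the same backward
endpoint, are asymptotic. If they define orbits in the compact set
$\Omega$, these orbits have a common accumulation point, and so lie in
the same component of $\Omega$. Any two orbits in $\Omega$, with
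endpoint pairs $(\xi,\eta)$ and $(\xi',\eta')$, are linked in this way
by the chain
\begin{equation*}
(\xi,\eta),\quad(\zeta,\eta),\quad(\zeta,\eta'),\quad(\xi',\eta'),
\end{equation*}
where $\zeta\in\Lambda\setminus\{\eta,\eta'\}$.
\end{proof}

Thus $\gc$ is the set of invariant probability measures of a flow on
the compact space $\Omega$, and is compact and convex.

Every $\gamma\neq1$ in $\Gamma_0$ can be written
\begin{equation}\label{eq:diag}
\gamma=g\,a\big(\ell(\gamma)\big)\,g^{-1},\qquad\ell(\gamma)>0,
\end{equation}
with $g\in\Go$ unique up to right multiplication by some $a(t)$. The
current $\mu_\gamma$ is the image of normalized Lebesgue measure on
$[0,\ell(\gamma)]$ under $t\mapsto\varphi_t(\Gamma_0g)$.

\section{Affine geometry}\label{sec:affine}

Multiples of the monomials in $\vV=\operatorname{Sym}^{2r}(\R^2)$ form
a basis $\bb_{-r},\dots,\bb_r$ with
\begin{equation*}
a(t)\,\bb_j=e^{jt}\,\bb_j .
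\end{equation*}
Denote the coordinates of a vector $\vv$ in this basis by $\vv_j$.
Let $\bB$ be the $\Go$-invariant symmetric bilinear form on $\vV$,
normalized by $\bB(\bb_0,\bb_0)=1$. Invariance under $a(t)$ gives
$\bB(\bb_j,\bb_0)=0$ for $j\ne0$. Hence the {\em neutral coordinate\/}
of $\vv$ is $\vv_0=\bB(\vv,\bb_0)$.

For $\gamma$ and $g$ as in \eqref{eq:diag}, the {\em neutral vector\/}
is $\xo(\gamma):=g\bb_0$ and the {\em Margulis invariant\/} is
$\alpha_\uu(\gamma):=\bB\big(\uu(\gamma),\xo(\gamma)\big)$. Because
$\gamma$ preserves both $\bB$ and $\xo(\gamma)$,
\begin{equation}\label{eq:alpha}
\alpha_\uu(\gamma)=\bB\big(\rho(\gamma)p-p,\ g\bb_0\big)
\qquad\text{for every }p\in\vV.
\end{equation}

\section{The diffused invariant}\label{sec:psi}

\subsection{Sections}
A {\em section\/} for $\uu$ is a smooth map $\Go\xrightarrow{s}\vV$
such that $s(\gamma g)=\rho(\gamma)s(g)$ for all $\gamma\in\Gamma_0$.
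Sections exist. Indeed, lifting a partition of unity from $\US$ gives
a smooth function $\chi$ on $\Go$ with
$\sum_\gamma\chi(\gamma^{-1}g)=1$, the sum being locally finite. By
the cocycle identity,
$s(g)=\sum_\gamma\chi(\gamma^{-1}g)\,\uu(\gamma)$ is a section.

Fix a section $s$. Its velocity along the flow, read in the moving
frame, is a well-defined continuous map $\US\xrightarrow{\ww}\vV$:
\begin{equation*}
\ww(\Gamma_0g):=g^{-1}\,\frac{d}{dt}\Big|_{t=0}s\big(ga(t)\big).
\end{equation*}
For $x=\Gamma_0g$ we have
$\frac{d}{dt}s(ga(t))=g\,a(t)\,\ww(\varphi_tx)$, and therefore
\begin{equation}\label{eq:coords}
\Big(g^{-1}\big(s(ga(T))-s(g)\big)\Big)_j
=\int_0^Te^{jt}\,\ww_j(\varphi_tx)\,dt .
\end{equation}
We give the case $j=0$ a name:
\begin{equation}\label{eq:F}
F_T(x):=\int_0^T\ww_0(\varphi_tx)\,dt
=\bB\big(s(ga(T))-s(g),\ g\bb_0\big).
\end{equation}

\subsection{Integration against currents}
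The function $\ww_0$ is Labourie's function, written
$\mathbb{B}(\nabla_\varphi s,\nu)$ in \cite{GLM}. For $\mu\in\gc$
define
\begin{equation}\label{eq:psi}
\Psi(\mu,[\uu]):=\int_\Omega\ww_0\,d\mu=\frac1T\int_\Omega F_T\,d\mu.
\end{equation}
The second equality holds for all $T>0$, by Fubini's theorem and the
invariance of $\mu$.

\begin{proposition}\label{prop:psi}
The map $\Psi$ is well defined, continuous, affine in $\mu$ and linear
in $[\uu]$. Moreover
$\Psi(\mu_\gamma,[\uu])=\alpha_\uu(\gamma)/\ell(\gamma)$.
\end{proposition}

\begin{proof}
If $s'$ is another section for $\uu$, then
$f(\Gamma_0g):=\bB(s'(g)-s(g),g\bb_0)$ is a continuous function on
$\US$. By \eqref{eq:F}, replacing $s$ by $s'$ adds $f\circ\varphi_1-f$
to $F_1$, which does not affect \eqref{eq:psi}. A linear combination
of sections is a section for the same combination of cocycles, so
\eqref{eq:psi} is linear in $\uu$. It vanishes on a coboundary
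$\uu(\gamma)=p-\gamma p$, which has the constant section $p$. It is
clearly affine and continuous in $\mu$. Joint continuity follows by
expanding $[\uu]$ in a basis of the finite-dimensional space $\h$.

Finally, take $g$ as in \eqref{eq:diag}, so that
$ga(\ell(\gamma))=\gamma g$. By \eqref{eq:F} and \eqref{eq:alpha},
\begin{equation*}
\ell(\gamma)\,\Psi(\mu_\gamma,[\uu])=F_{\ell(\gamma)}(\Gamma_0g)
=\bB\big(\rho(\gamma)s(g)-s(g),\,g\bb_0\big)=\alpha_\uu(\gamma).
\qedhere
\end{equation*}
\end{proof}

\section{Nonproper deformations}\label{sec:nonproper}

Condition (2) implies (3), with $c$ the minimum of
$|\Psi(\cdot,[\uu])|$ on the compact space $\gc$. The following
proposition shows that (3) implies (1).

\begin{proposition}\label{prop:nonproper}
If $\Gamma_\uu$ is not proper, then $\alpha_\uu$ is bounded on some
sequence in $\Gamma_0$ along which $\ell\to\infty$.
\end{proposition}

\begin{proof}
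There are distinct $\gamma_n\in\Gamma_0$ and points $p_n\in\vV$ such
that both $p_n$ and $\rho(\gamma_n)p_n$ are bounded. Represent
elements of $\Gamma_0$ by matrices in $\SL$. Discreteness gives
$\|\gamma_n\|\to\infty$. After passing to a subsequence,
$\gamma_n/\|\gamma_n\|$ converges to a matrix $M$ of norm $1$ and
determinant $0$, hence of rank one.

Since $\Gamma_0$ fixes no line in $\R^2$, some $\delta\in\Gamma_0$
satisfies $\delta(\operatorname{im}M)\ne\ker M$. Then $\delta M$ has
two distinct real eigenvalues, namely $\operatorname{tr}(\delta M)$
and $0$. The convergence $\delta\gamma_n/\|\gamma_n\|\to\delta M$ now
has two consequences. First,
$|\operatorname{tr}(\delta\gamma_n)|\to\infty$, that is,
$\ell(\delta\gamma_n)\to\infty$. Second, the two eigenlines of
$\delta\gamma_n$ converge to the two distinct eigenlines of
$\delta M$. So for large $n$ we can write
$\delta\gamma_n=g_n\,a(\ell(\delta\gamma_n))\,g_n^{-1}$ with $g_n$
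convergent in $\Go$. By \eqref{eq:alpha},
\begin{equation*}
\alpha_\uu(\delta\gamma_n)
=\bB\big(\rho(\delta)\rho(\gamma_n)p_n-p_n,\ g_n\bb_0\big),
\end{equation*}
and both arguments of $\bB$ are bounded.
\end{proof}

\section{Proper deformations}\label{sec:proper}

It remains to show that (1) implies (2).

\subsection{Boxes}
Choose $R>0$ such that $|\ww_j|\le R$ on the compact set $\Omega$ for
every $j$. To $g\in\Go$ attach the {\em box\/}
\begin{equation*}
Q(g):=s(g)+g\cdot\{\vv\in\vV\mid |\vv_j|\le R\text{ for all }j\}.
\end{equation*}
Then $Q(\gamma g)=\rho(\gamma)Q(g)$ for $\gamma\in\Gamma_0$.

\begin{lemma}\label{lem:box}
Let $x=\Gamma_0g\in\Omega$ and $T>0$. The boxes $Q(g)$ and $Q(ga(T))$
meet if and only if $|F_T(x)|\le2R$.
\end{lemma}

\begin{proof}
Let $d_j$ denote the number \eqref{eq:coords}. The affine map
$p\mapsto g^{-1}(p-s(g))$ carries the two boxes to the products of
intervals
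\begin{equation*}
\prod_j\,[-R,\,R]\qquad\text{and}\qquad
\prod_j\,[\,d_j-Re^{jT},\ d_j+Re^{jT}\,].
\end{equation*}
These meet if and only if $|d_j|\le R(1+e^{jT})$ for every $j$. For
$j\neq0$ this always holds, since
\begin{equation*}
|d_j|\le R\int_0^Te^{jt}\,dt=R\,\frac{|e^{jT}-1|}{|j|}.
\end{equation*}
For $j=0$ it reads $|F_T(x)|\le2R$.
\end{proof}

\subsection{End of the proof}

\begin{proposition}\label{prop:proper}
If $\Psi(\mu,[\uu])=0$ for some $\mu\in\gc$, then $\Gamma_\uu$ is not
proper.
\end{proposition}

\begin{proof}
Choose a compact set $D\subset\Go$ whose image in $\US$ contains
$\Omega$, and let $K$ be the compact set $\bigcup_{g\in D}Q(g)$.

Let $T>0$. By \eqref{eq:psi} the continuous function $F_T$ has
$\mu$-mean zero on $\Omega$, which is connected by
Lemma~\ref{lem:omega}. So $F_T(x)=0$ for some $x\in\Omega$. As $x$ and
$\varphi_Tx$ both lie in $\Omega$, we may write
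\begin{equation*}
x=\Gamma_0g,\qquad g\,a(T)=\gamma_T\,g',
\qquad\text{with } g,g'\in D\text{ and }\gamma_T\in\Gamma_0 .
\end{equation*}
By Lemma~\ref{lem:box}, $Q(g)$ meets $Q(ga(T))=\rho(\gamma_T)Q(g')$.
Hence $K$ meets $\rho(\gamma_T)K$. Since $a(T)\in D^{-1}\gamma_TD$
leaves every compact set as $T\to\infty$, the elements $\gamma_T$ take
infinitely many values.
\end{proof}

Propositions~\ref{prop:psi}, \ref{prop:nonproper} and
\ref{prop:proper} together prove the Theorem.

\end{document}
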